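# On the c-vectors of a mutation-acyclic quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the **c**-vectors of an acyclic cluster algebra with respect to an arbitrary initial seed, both homologically and by a finite test on real Schur roots. For a connected quiver, we show that they are the signed dimension vectors of the rigid bricks for every initial seed if and only if the type is finite, affine or of rank two.

## 1. Introduction

The **c**-vectors of a quiver $Q$ govern the coefficients of its cluster algebra, and they depend strongly on the choice of $Q$ in its mutation class. By Nagao [Nag], every positive **c**-vector is the dimension vector of a *rigid brick* over the Jacobian algebra, that is, a module with only scalar endomorphisms and no self-extensions. Nájera Chávez [NC1] proved the converse for acyclic $Q$, so that the positive **c**-vectors are then the real Schur roots (see also Speyer–Thomas [ST]). He proposed the quivers mutation equivalent to an acyclic one as the next case, and settled those of finite type in [NC2]. Fu [Fu] obtained analogous results for quasitilted and representation-directed algebras. For general algebras, Treffinger [Tr] describes the relevant bricks through functorially finite torsion classes. Marsh–Reiten [MR] study rigid modules and bricks over tame cluster-tilted algebras, and Lee–Lee–Mills [LLM] propose a conjectural model for **c**-vectors of general quivers.

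In this note we treat all mutation-acyclic quivers, wild ones included. Theorem 4 gives two descriptions of their **c**-vectors. The first uses flags of wide subcategories subject only to a finiteness and a rank condition. The second is a finite test on the real Schur roots of an acyclic quiver in the class, and it decides whether a given vector is a **c**-vector. Theorem 5 determines the classes in which the description by rigid bricks survives. It holds for all seeds of affine type. It fails in every wild class with at least three vertices, even for stable modules. Quivers which are not mutation-acyclic are not treated here.

Several tools come from earlier work. We move subcategories along the equivalences of Keller–Yang [KY]; for semistable modules this was done by Mou [Mo]. Definition 3 is built on the signed exceptional sequences of Igusa–Todorov [IgT]. The idea of cutting the stability domain of a brick by successive reflections comes from the work of Dana–Speyer–Thomas [DST] on preprojective algebras.

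Section 2 collects the results we quote. Section 3 contains the theorems and their proofs, except for the negative part of Theorem 5, which rests on the examples of Section 4.

## 2. Reminders

The field $k$ is algebraically closed. Algebras and modules are finite dimensional, and $n$ is the number of simple modules $S_i$. Modules are viewed as representations, so $\dim\operatorname{Ext}^1(S_i,S_j)$ is the number of arrows $i\to j$. The letter $\Delta$ denotes an acyclic quiver, with Euler form $\langle-,-\rangle$ and Tits form $q$.

### 2.1. Wide subcategories and stability

A subcategory of $\operatorname{mod}A$ is *wide* if it is closed under kernels, cokernels and extensions. Its *rank* is the number of its simple objects, and it is *connected* if their Ext-quiver is connected. Any set of pairwise Hom-orthogonal bricks is the set of simple objects of a wide subcategory. We call a wide subcategory *finite* if it is equivalent to the module category of a finite dimensional algebra. This is the same as being functorially finite, or as having finite rank and bounded Loewy length [Ga].

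For $\theta\in(\mathbb R^n)^*$, write $\theta(X)=\theta(\underline{\dim}X)$. A module $X$ is *$\theta$-semistable* if $\theta(X)=0$ and $\theta(U)\le0$ for all submodules $U$. These modules form a wide subcategory $\mathcal W(\theta)$, whose simple objects are the *$\theta$-stable* modules. We call $X$ *stable* if it is $\theta$-stable for some $\theta$.

Put $\theta_M=\dim\operatorname{Hom}(M,-)-\dim\operatorname{Hom}(-,\tau M)$. A basic $\tau$-rigid pair $(\bigoplus M_i,\bigoplus P_j)$ defines the cone spanned by the $\theta_{M_i}$ and the $-\theta_{P_j}$. These cones form a simplicial fan $\Sigma(A)$, whose maximal cones have dimension $n$ [AIR, DIJ].

**Theorem 1** ([Ja, BST, Yu, As]). *Let $\sigma$ be the cone of a $\tau$-rigid pair $(M,P)$.*

*(a) For $\theta$ in the relative interior of $\sigma$, the category $\mathcal W(\theta)$ equals*
$$\mathcal W(\sigma)=\{X:\operatorname{Hom}(M\oplus P,X)=0=\operatorname{Hom}(X,\tau M)\}.$$
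*It is finite of rank $n-\dim\sigma$, and the dimension vectors of its simple objects form a basis of $\mathbb Z^n\cap\sigma^\perp$.*

*(b) The interiors of the maximal cones are the connected components of the interior of $\{\theta:\mathcal W(\theta)=0\}$.*

*(c) Restricting linear forms to $K_0(\mathcal W(\sigma))$ gives a bijection from the cones containing $\sigma$ to the cones of the fan of $\mathcal W(\sigma)$. Corresponding cones define the same subcategory.*

Let $A=k\Delta$. Then $\theta_M=\langle M,-\rangle$. For modules, $\perp$ will refer to the vanishing of both $\operatorname{Hom}$ and $\operatorname{Ext}^1$, so that $\mathcal W(\sigma)=(M\oplus P)^\perp$. The finite wide subcategories are those generated by exceptional sequences. Each is hereditary, has the form $\mathcal W(\sigma)$, and has finite perpendicular categories of complementary rank [CB, InT]. The exchange graph of support tilting pairs is connected [BMRRT].

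### 2.2. Cluster-tilted algebras

Let $Q$ be mutation equivalent to $\Delta$, and let $J(Q)$ be its Jacobian algebra for a non-degenerate potential. This is the unique cluster-tilted algebra with quiver $Q$ [BIRS]. The quotient of a cluster-tilted algebra by the ideal generated by an idempotent is cluster-tilted [BMR]. Hence full subquivers of $Q$ are mutation-acyclic. Together with [Ja, Section 4], it also shows that every $\mathcal W(\sigma)$ is the module category of a cluster-tilted algebra.

Up to a global sign, $\Sigma(Q):=\Sigma(J(Q))$ is the **g**-vector fan of the cluster algebra [BMRRT, AIR, DWZ]. By tropical duality [NZ], *the **c**-vectors of $Q$ are the primitive normal vectors of the codimension one cones of $\Sigma(Q)$.* For such a cone we have $\mathcal W(\sigma)=\operatorname{add}X$, where $X$ is rigid and stable and $\underline{\dim}X$ is the positive normal vector.

### 2.3. Mutation and tilting

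The category $\mathcal H=\operatorname{mod}J(Q)$ is the heart of a bounded t-structure on the finite dimensional derived category $\mathcal D$ of the Ginzburg algebra, which is 3-Calabi–Yau. Fix a vertex $j$ and put $S=S_j$ and $Q'=\mu_jQ$. Tilting at $S$ gives two hearts:

- $\mathcal H^+$ consists of the objects with cohomology in degrees $0,1$ such that $\operatorname{Hom}(S,H^0)=0$ and $H^1\in\operatorname{add}S$;
- $\mathcal H^-$ consists of the objects with cohomology in degrees $-1,0$ such that $H^{-1}\in\operatorname{add}S$ and $\operatorname{Hom}(H^0,S)=0$.

For each sign $\varepsilon$, a triangle equivalence identifies $\mathcal H^\varepsilon$ with $\mathcal H'=\operatorname{mod}J(Q')$ [KY]. The new simple at $j$ is $S[-1]$ or $S[1]$ respectively, and $\mathcal H$ is identified with $(\mathcal H')^{-\varepsilon}$. The induced maps $L^\varepsilon$ on $\mathbb Z^n$ change only the $j$th coordinate:
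$$L^+(d)_j=-d_j+\sum_{j\to i}d_i,\qquad L^-(d)_j=-d_j+\sum_{i\to j}d_i .$$
The spherical twist at $S$ carries one of $\mathcal H^\pm$ to the other [BS, Section 7]. It fixes every object $X$ with $\operatorname{Hom}^*(S,X)=0$.

Define a piecewise linear homeomorphism $\varphi$ of $(\mathbb R^n)^*$ by
$$\varphi(\theta)=\theta\circ(L^\varepsilon)^{-1}\quad\text{if }\varepsilon\,\theta(S)\ge0 .$$
Its inverse is the corresponding map for $Q'$.

## 3. Main results

Fix a presentation $Q=\mu_{j_N}\cdots\mu_{j_1}\Delta$. Let $\varphi_m$ be the composite of the maps $\varphi$ of the first $m$ mutations, with $\varphi_0=\mathrm{id}$.

**Definition 2.** A *region* is an $n$-dimensional cone $R$ defined by choosing one of the inequalities $\varphi_m(\theta)(e_i)\ge0$ and $\varphi_m(\theta)(e_i)\le0$ for each $0\le m\le N$ and each vertex $i$. If $\beta$ is a real Schur root of $\Delta$, with exceptional module $X_\beta$, we put
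$$C(R,\beta)=\{\theta\in R: X_\beta\in\mathcal W(\theta)\}.$$

There are finitely many regions, and $R$ and $C(R,\beta)$ are pointed polyhedral cones. On $R$ we have $\varphi_N(\theta)=\theta\circ L_R^{-1}$, where $L_R=L^{\varepsilon_N}\cdots L^{\varepsilon_1}$ and $\varepsilon_m$ is the sign chosen for $\varphi_{m-1}(\theta)(e_{j_m})$.

**Definition 3.** A *Schur flag* of a pointed polyhedral cone $F$ is a chain of faces $0=F_0\subset\dots\subset F_d=F$ with $\dim F_i=i$, for which there are exceptional $k\Delta$-modules $E_i$ and signs $s_i$ such that

- $E_i$ lies in $(E_1\oplus\dots\oplus E_{i-1})^\perp$, and is projective in this category if $s_i=-1$;
- $F_i\subset\operatorname{span}F_{i-1}+\mathbb R_{\ge0}\,s_i\langle E_i,-\rangle$.

**Theorem 4.** *For a mutation-acyclic quiver $Q$ and $v\in\mathbb N^n$, the following are equivalent.*

*(a) The vector $v$ is a **c**-vector of $Q$.*

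*(b) There is a chain $\mathcal W_1\subset\dots\subset\mathcal W_n=\operatorname{mod}J(Q)$ of finite wide subcategories, with $\mathcal W_i$ of rank $i$, such that the simple object of $\mathcal W_1$ has dimension vector $v$.*

*(c) We have $v=\pm L_R\beta$ for a region $R$ and a real Schur root $\beta$ of $\Delta$ such that $C(R,\beta)$ has dimension $n-1$ and admits a Schur flag.*

For $Q=\Delta$ and $N=0$, condition (c) forces $v$ to be a real Schur root. Conversely, every real Schur root satisfies (b), because exceptional sequences can be completed. So this case is the theorem of [NC1].

**Theorem 5.** *For a connected acyclic quiver $\Delta$, the following are equivalent.*

*(a) For every $Q$ in the mutation class of $\Delta$, the positive **c**-vectors of $Q$ are the dimension vectors of the rigid bricks over $J(Q)$.*

*(b) For every such $Q$, they are the dimension vectors of the rigid stable $J(Q)$-modules.*

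*(c) The quiver $\Delta$ is Dynkin, is extended Dynkin, or has two vertices.*

The proofs are divided into two lemmas and three propositions.

### 3.1. Mutation of wide subcategories

We use the notation of 2.3. For a wide subcategory $\mathcal W\subset\mathcal H$, let $\mathcal D_{\mathcal W}\subset\mathcal D$ be the triangulated subcategory of objects with all cohomology in $\mathcal W$. Call a sign $\varepsilon$ *admissible* for $\mathcal W$ if $S\in\mathcal W$ or $\mathcal W\subset\mathcal H^\varepsilon$. In that case put $\mathcal W^\varepsilon=\mathcal D_{\mathcal W}\cap\mathcal H^\varepsilon$, viewed inside $\mathcal H'$. If $S\notin\mathcal W$, then $\mathcal W^\varepsilon=\mathcal W$.

**Lemma 6.** *(a) Every wide subcategory $\mathcal W$ has an admissible sign $\varepsilon$.*

*(b) The subcategory $\mathcal W^\varepsilon$ is wide, $-\varepsilon$ is admissible for it, and $(\mathcal W^\varepsilon)^{-\varepsilon}=\mathcal W$. Both have the same rank and generate the same subgroup of $K_0(\mathcal D)$. If one is connected, or finite, so is the other.*

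*(c) If $\varepsilon\,\theta(S)\ge0$, then $\varepsilon$ is admissible for $\mathcal W(\theta)$ and $\mathcal W(\theta)^\varepsilon=\mathcal W(\varphi\theta)$.*

*(d) In the situation of (c), let $\mathcal W$ be a Serre subcategory of $\mathcal W(\theta)$. If $S\in\mathcal W$ or $\theta(S)\neq0$, then $\mathcal W^\varepsilon$ is a Serre subcategory of $\mathcal W(\varphi\theta)$.*

*Proof.* (a) Suppose that $\mathcal W$ lies in neither heart. Then $S$ is a submodule of some $X\in\mathcal W$ and a quotient of some $Y\in\mathcal W$. So $S$ is the image of a map $Y\to X$, and $S\in\mathcal W$.

For the rest we take $\varepsilon=+$, the other sign being dual.

(b) Put $\mathcal F=\{X\in\mathcal W:\operatorname{Hom}(S,X)=0\}$. By admissibility, the torsion pair defining $\mathcal H^+$ restricts to $\mathcal W$, with torsion-free class $\mathcal F$. Hence the tilted t-structure restricts to $\mathcal D_{\mathcal W}$, with heart $\mathcal W^+$. This gives the first sentence of (b). It also gives $K_0(\mathcal W)=K_0(\mathcal D_{\mathcal W})=K_0(\mathcal W^+)$, and so the second sentence.

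By the Calabi–Yau property, two Hom-orthogonal modules without $\operatorname{Ext}^1$ in either direction have no morphisms of any degree. So $\mathcal W$ is disconnected exactly when $\mathcal D_{\mathcal W}$ is a product of two nonzero triangulated subcategories. The same holds for $\mathcal W^+$.

Let $\mathcal W$ be finite, with projective generator $P$, and let $\bar P\in\mathcal F$ be the torsion-free quotient of $P$. Every $X\in\mathcal F$ is a quotient of some $\bar P^m$, with kernel in $\mathcal F$. So $X$ is also a quotient of $\bar P^m$ in $\mathcal W^+$. Every object of $\mathcal W^+$ has a subobject in $\mathcal F$ with quotient in $\operatorname{add}S[-1]$. Thus Loewy lengths in $\mathcal W^+$ exceed that of $\bar P$ by at most one, and $\mathcal W^+$ is finite. The converse follows by symmetry.

(c) If $\theta(S)=0$, then $S\in\mathcal W(\theta)$. If $\theta(S)>0$, then $S$ embeds in no semistable module. So $+$ is admissible.

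Let $X\in\mathcal W(\theta)$ satisfy $\operatorname{Hom}(S,X)=0$, and let $U$ be a subobject of $X$ in $\mathcal H^+$. The long exact cohomology sequence shows that $H^0U$ embeds in $X$. Writing $H^1U=S^m$, we get
$$\theta(U)=\theta(H^0U)-m\,\theta(S)\le0 .$$
So $X$ is semistable in $\mathcal H^+$. So is $S[-1]$ when $\theta(S)=0$. Therefore $\mathcal W(\theta)^+\subset\mathcal W(\varphi\theta)$. The dual argument in $\mathcal H'$ gives $\mathcal W(\varphi\theta)^-\subset\mathcal W(\theta)$. Hence $\mathcal W(\theta)$ and $\mathcal W(\varphi\theta)$ generate the same triangulated subcategory, which proves (c).

(d) If $\theta(S)\ne0$, neither category changes. Suppose $S\in\mathcal W$, and let $U$ be a subobject in $\mathcal W(\theta)^+$ of an object $Z\in\mathcal W^+$. Then $H^0U$ is a subobject of $H^0Z$ in $\mathcal W(\theta)$, and $H^1U\in\operatorname{add}S$. Both lie in $\mathcal W$, so $U\in\mathcal W^+$. ∎

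By Theorem 1(b), each maximal cone lies on one side of every coordinate hyperplane, so $\varphi$ is linear on it. Lemma 6(c) and Theorem 1(b) now show that $\varphi$ maps the cones of $\Sigma(Q)$ bijectively to those of $\Sigma(Q')$.

### 3.2. Flags of subcategories

**Lemma 7.** *Let $A$ be any algebra, and let $\theta$ span a ray of $\Sigma(A)$. Suppose that $\theta$ is not a multiple of a coordinate function. Then a simple module $S$ is a quotient of an object of $\mathcal W(\theta)$ if $\theta(S)>0$, and a submodule of such an object if $\theta(S)<0$.*

*Proof.* The two claims are exchanged by duality, since $\Sigma(A^{\mathrm{op}})=-\Sigma(A)$. So let $\theta(S)>0$. We may assume $\theta=\theta_M$, with $M$ indecomposable, $\tau$-rigid and not projective. Then $\operatorname{Hom}(M,S)\neq0$.

Let $M\oplus B$ be the basic Bongartz completion of $M$. It differs from $A$, so one of its mutations has a strictly larger torsion class [DIJ, Theorem 3.1]. The Bongartz completion is the largest completion of $M$, so this is the mutation at $M$. By [AIR, Section 2.4], there is then an epimorphism $p:B^r\to M$.

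Choose a nonzero map $f:M\to S$ annihilated by the radical of $\operatorname{End}M$. Every composite $M\to B^r\to M$ is radical, so $fp$ vanishes on the trace $T$ of $M$ in $B^r$. Thus $S$ is a quotient of $B^r/T$. We have $\operatorname{Hom}(M,B^r/T)=0$ because $\operatorname{Fac}M$ is a torsion class, and $\operatorname{Hom}(B^r/T,\tau M)=0$ because $\operatorname{Hom}(B,\tau M)=0$. Hence $B^r/T\in\mathcal W(\theta)$. ∎

The categories $\mathcal W(\sigma)$ are the $\tau$-perpendicular subcategories studied by Buan–Hanson [BH], where the problem of recognizing them among the finite wide subcategories is discussed. In general not every finite wide subcategory has this form. For cluster-tilted algebras, corank one is enough.

**Proposition 8.** *Every finite wide subcategory of rank $n-1$ in $\operatorname{mod}J(Q)$ equals $\mathcal W(\theta)$ for some $\theta$ spanning a ray of $\Sigma(Q)$.*

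*Proof.* This holds for $\Delta$ by 2.1. We assume it for $Q$ and prove it for $Q'=\mu_jQ$. By Lemma 6(a) and (b), a finite wide subcategory of rank $n-1$ in $\mathcal H'$ has the form $\mathcal W^\varepsilon$, with $\mathcal W\subset\mathcal H$ finite of rank $n-1$. Write $\mathcal W=\mathcal W(\theta)$ with $\theta$ spanning a ray. If $\varepsilon\,\theta(S)\ge0$, then $\mathcal W^\varepsilon=\mathcal W(\varphi\theta)$ and we are done.

Suppose $\varepsilon\,\theta(S)<0$. Then $S\notin\mathcal W$, so admissibility gives $\mathcal W\subset\mathcal H^\varepsilon$. This contradicts Lemma 7 unless $\theta$ is a multiple of a coordinate function. In that case $-\theta$ also spans a ray and $\mathcal W(-\theta)=\mathcal W(\theta)$, so we may replace $\theta$ by $-\theta$. ∎

### 3.3. Flags of faces

**Proposition 9.** *The cone $C=C(R,\beta)$ contains a codimension one cone of $\Sigma(\Delta)$ if and only if it has dimension $n-1$ and admits a Schur flag.*

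*Proof.* Each function $\varphi_m(-)(e_i)$ is linear and does not change sign on a cone of $\Sigma(\Delta)$. With Theorem 1(a), this gives:

$(*)$ *A cone of $\Sigma(\Delta)$ whose relative interior meets $C$ is contained in $C$.*

Suppose that $C$ has a Schur flag of length $n-1$, and put $V_i=\operatorname{span}F_i$. We construct cones $0=\sigma_0\subset\dots\subset\sigma_{n-1}$ of $\Sigma(\Delta)$ such that $\sigma_i$ spans $V_i$, lies on the same side of $V_{i-1}$ as $F_i$, and satisfies $\mathcal W(\sigma_i)=(E_1\oplus\dots\oplus E_i)^\perp$. Given $\sigma_{i-1}$, the form $s_i\langle E_i,-\rangle$ spans a ray of the fan of $\mathcal W(\sigma_{i-1})$. Let $\sigma_i$ be the corresponding cone from Theorem 1(c). It has the required properties, because restriction to $K_0(\mathcal W(\sigma_{i-1}))$ has kernel $V_{i-1}$.

Choose $f_i\in F_i\setminus F_{i-1}$. The matrix expressing the $f_i$ in the ray generators of $\sigma_{n-1}$ is triangular with positive diagonal. For small $t>0$, the point $\sum t^if_i\in C$ therefore lies in the relative interior of $\sigma_{n-1}$. By $(*)$, we get $\sigma_{n-1}\subset C$.

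For the converse, note that $C\subset\beta^\perp$. It suffices to prove the following by induction on $d$, the case $d=0$ being trivial.

*Claim.* If a $d$-dimensional face $F$ of $C$ contains a $d$-dimensional cone $\sigma\in\Sigma(\Delta)$, then $F$ has a Schur flag with $(E_1\oplus\dots\oplus E_d)^\perp=\mathcal W(\sigma)$.

*Step 1. The space $F^\perp$ is spanned by dimension vectors of modules which are semistable at every point of $F$.*

The space $F^\perp$ is spanned by those defining inequalities of $C$ which are equalities on $F$. These are of two kinds. The first kind is $\theta(U)=0$ for a submodule $U\subseteq X_\beta$, and then $U$ is semistable on $F$. The second kind is $\varphi_m(\theta)(e_i)=0$. It reads $\theta(Z)=0$, where $Z$ is the object of the 3-Calabi–Yau category of $\Delta$ which corresponds to the $i$th simple module after $m$ mutations with the signs of $R$. That simple module lies in $\mathcal W(\varphi_m\theta)$ for all $\theta\in F$. By Lemma 6(c), we get $Z\in\mathcal D_{\mathcal W(\theta)}$. So the cohomology modules of $Z$ are semistable on $F$, which proves Step 1.

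Let $\mathfrak X$ be the set of cones $\sigma'\subset F$ of $\Sigma(\Delta)$ with $\mathcal W(\sigma')=\mathcal W(\sigma)$. They all have dimension $d$.

*Step 2. If a $(d-1)$-dimensional face $\rho$ of $\sigma'\in\mathfrak X$ is not in the boundary of $F$, then $\rho$ is a face of a second member of $\mathfrak X$.*

Take $\theta$ in the relative interiors of both $\rho$ and $F$, and let $\eta$ span the remaining ray of $\sigma'$. For small $t>0$ we have $\theta\pm t\eta\in F$. So the modules of Step 1 lie in $\mathcal W(\rho)$, and there they are semistable for both $\eta$ and $-\eta$. Hence $\eta$ vanishes on all their composition factors in $\mathcal W(\rho)$. These factors include at least $n-d$ of the $n-d+1$ simple objects. Thus $\eta$ restricts to a multiple of a coordinate function of $\mathcal W(\rho)$.

It follows that $-\eta$ also spans a ray of the fan of $\mathcal W(\rho)$, with the same semistable objects. The corresponding cone $\sigma''\supset\rho$ has $\theta-t\eta$ in its relative interior for small $t>0$. By $(*)$, we have $\sigma''\subset C\cap\operatorname{span}F=F$. So $\sigma''\in\mathfrak X$.

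*Step 3. Conclusion.*

The pairs defining the members of $\mathfrak X$ are support tilting pairs of the hereditary category ${}^\perp\mathcal W(\sigma)$, which has rank $d$. Suppose that no member has a $(d-1)$-dimensional face in the boundary of $F$. By Step 2 and the connectedness of the exchange graph, all support tilting pairs of this category then occur. Among them are $(G,0)$ and $(0,G)$, where $G$ is its basic projective generator. Their cones are opposite, which is impossible since $F$ is pointed.

So some $\sigma'\in\mathfrak X$ has a $(d-1)$-dimensional face $\rho$ inside a facet $F'$ of $F$. By induction, $F'$ has a Schur flag with $(E_1\oplus\dots\oplus E_{d-1})^\perp=\mathcal W(\rho)$. The cone $\sigma'$ restricts to a ray of the fan of $\mathcal W(\rho)$. This ray is spanned by $s_d\langle E_d,-\rangle$, where $E_d\in\mathcal W(\rho)$ is exceptional, and is projective there if $s_d=-1$. As $F$ and $\sigma'$ lie on the same side of $\operatorname{span}F'$, this extends the flag to $F$. ∎

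*Proof of Theorem 4.* (a)⇒(b). Let $v$ be normal to a cone $\sigma_{n-1}$ of codimension one. Choose faces $\sigma_{n-1}\supset\dots\supset\sigma_0=0$ with $\dim\sigma_i=i$, and put $\mathcal W_i=\mathcal W(\sigma_{n-i})$.

(b)⇒(a). We show by induction on $n$ that $\mathcal W_1=\mathcal W(\sigma)$ for some cone $\sigma$. This is clear for $n=1$. For $n>1$, Proposition 8 gives $\mathcal W_{n-1}=\mathcal W(\rho)$ for a ray $\rho$. By 2.2, this is the module category of a cluster-tilted algebra with $n-1$ simples. By induction, $\mathcal W_1$ comes from a cone of its fan, and hence from a cone $\sigma$ of $\Sigma(Q)$ by Theorem 1(c). By Theorem 1(a), $\sigma$ has codimension one and primitive normal vector $v$.

(a)⇔(c). The codimension one cones of $\Sigma(Q)$ are the images under $\varphi_N$ of those of $\Sigma(\Delta)$. Each of the latter lies in some $C(R,\beta)$, and its image then has primitive normal vectors $\pm L_R\beta$. Now apply Proposition 9. ∎

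**Remark 10.** Given the mutation sequence, condition (c) is decidable. There are finitely many regions $R$, and each determines $\beta=\pm L_R^{-1}v$. Schofield's algorithm [Sc] decides whether $\beta$ is a real Schur root and lists the dimension vectors of the submodules of $X_\beta$. This yields $C(R,\beta)$, which has finitely many flags of faces. A flag determines the only possible $\underline{\dim}E_i$: it is the primitive positive vector $\alpha$ with $\langle\alpha,-\rangle\in\operatorname{span}F_i$ and $\langle\underline{\dim}E_l,\alpha\rangle=0$ for $l<i$. The remaining conditions are linear algebra on the modules $E_i$ and their Bongartz complements.

### 3.4. Finite and affine type

**Proposition 11.** *Let $\Delta$ be Dynkin or extended Dynkin, and let $\mathcal W\subset\operatorname{mod}J(Q)$ be a connected wide subcategory of finite rank. Then the simple objects of $\mathcal W$ have linearly independent dimension vectors and are all $\theta$-stable for a single $\theta$. In particular, every brick over $J(Q)$ is stable.*

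*Proof.* First let $Q=\Delta$. If the Ext-quiver of $\mathcal W$ is acyclic, its simple objects can be ordered into an exceptional sequence. Then $\mathcal W=\mathcal W(\sigma)$ for some $\sigma$, and Theorem 1(a) applies.

Otherwise the Ext-quiver is connected and contains an oriented cycle. Its Tits form is pulled back from $q$, so it is positive semidefinite. Hence the Ext-quiver is exactly an oriented cycle, possibly a loop. Its vertices $Y_1,\dots,Y_r$ are not directing, so they are regular. Successive non-split extensions give a brick $Z\in\mathcal W$ having each $Y_i$ exactly once as a composition factor.

The regular composition factors of a brick in a tube are pairwise distinct, and their dimension vectors are linearly independent. Applying this to $Z$ shows that the $\underline{\dim}Y_i$ are independent. It also lets us choose a linear form $\eta$ which vanishes on each $Y_i$ and is negative on its proper nonzero regular submodules. Let $\delta$ be the null root. The defect $\langle\delta,-\rangle$ vanishes on regular modules and is negative on all non-regular submodules of the $Y_i$. So $\theta=\eta+t\langle\delta,-\rangle$ works for large $t$.

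Now assume the statement for $Q$. By Lemma 6, a connected wide subcategory of finite rank for $Q'=\mu_jQ$ has the form $\mathcal W^\varepsilon$, with $\mathcal W$ of the same kind, and linear independence is inherited. By duality we take $\varepsilon=+$. Choose $\theta$ such that $\mathcal W$ is a Serre subcategory of $\mathcal W(\theta)$.

If $S\in\mathcal W$ or $\theta(S)>0$, Lemma 6(d) finishes the proof. Assume that neither holds. Then $\operatorname{Hom}(S,\mathcal W)=0$ by admissibility. Also $\operatorname{Hom}(\mathcal W,S)=0$, because $\theta$ is positive on proper nonzero quotients of stable modules. So $S$ and the simple objects of $\mathcal W$ are the simple objects of a wide subcategory $\widetilde{\mathcal W}$.

If $\widetilde{\mathcal W}$ is connected, the hypothesis gives a form making all its simple objects stable. By linear independence, we can perturb it so that it is positive on $S$ while the simple objects of $\mathcal W$ remain stable. This is a case already treated.

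If $\widetilde{\mathcal W}$ is not connected, then $\operatorname{Hom}^*(S,\mathcal W)=0$. When $\theta(S)=0$, Lemma 6(d) shows that $\widetilde{\mathcal W}^+=\mathcal W\times\operatorname{add}S[-1]$ is a Serre subcategory of $\mathcal W(\varphi\theta)$, and hence so is $\mathcal W$. When $\theta(S)<0$, Lemma 6(d) shows that the simple objects of $\mathcal W$ are simultaneously stable in $\mathcal H^-$. The spherical twist gives an equivalence $\mathcal H^-\to\mathcal H^+$ fixing them, so they are simultaneously stable in $\mathcal H^+$. ∎

*Proof of Theorem 5.* The implication (a)⇒(b) follows from 2.2, since stable modules are bricks. The implication (b)⇒(c) is proved in Section 4. We prove (c)⇒(a). Quivers with at most two vertices are acyclic and are covered by [NC1], so let $\Delta$ be Dynkin or extended Dynkin.

By Proposition 11, a rigid brick $X$ is stable on a nonempty open subset $U$ of $(\underline{\dim}X)^\perp$. It suffices to show that every such $U$ meets the relative interior of a codimension one cone, since $X$ is then the only stable module there.

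Consider one mutation. If $X=S$, the new simple module at $j$ is stable on the open subset $\varphi(U)$ of $e_j^\perp$. Otherwise shrink $U$ so that $\theta(S)$ has a constant nonzero sign on it. By Lemma 6(c), $X$ is then a rigid $J(Q')$-module which is stable on $\varphi(U)$. Since $\varphi$ identifies the fans, we are reduced to $Q=\Delta$.

Now $\underline{\dim}X$ is a real root. Choose $\theta\in U$ outside the countably many cones of codimension at least two, and with $\theta(\delta)\ne0$ in the extended Dynkin case. There are finitely many roots, or finitely many modulo $\delta$. So only finitely many root hyperplanes meet a small neighbourhood of $\theta$. Off these hyperplanes there are no nonzero semistable modules. By Theorem 1(b), $\theta$ lies in a maximal cone but not in its interior. By the choice of $\theta$, it lies in the relative interior of a codimension one face. ∎

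## 4. Examples

The projective modules in the examples of [NC1, Section 4] are not bricks, so they do not bear on Theorem 5. We now construct rigid stable modules whose dimension vectors are not **c**-vectors.

**Example 12.** Let $\Delta$ have $a\ge1$ arrows $1\to2$, $b\ge2$ arrows $2\to3$ and $c\ge0$ arrows $1\to3$. Put $Q=\mu_2\mu_3\mu_2\Delta$.

Let $K$ be an indecomposable preprojective representation of the subquiver on $\{2,3\}$, with dimension vector $(y,z)$. Thus $y<z$ and $y^2+z^2-byz=1$. Set
$$c'=ab+c,\qquad a'=bc'-a,\qquad x=ay+cz,$$
$$y'=bz-y,\qquad z'=by'-z,\qquad y''=a'x-y',$$
$$m=c'x-by',\qquad m'=bz'-a'x .$$
The five quantities $z',\,y'',\,m,\,m',\,z+bm'$ are linear forms in $(y,z)$, and none vanishes at $(1,0)$. The infinitely many possible pairs $(y,z)$ are pairwise non-proportional. So we can choose $K$ such that all five are nonzero and $y>b(a+c)$.

*We claim that $v=(x,y'',z')$ is the dimension vector of a rigid stable $J(Q)$-module, but is not a **c**-vector of $Q$.*

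*The module.* Extend $K$ to a representation $X$ of $\Delta$ by $X_1=K_2^a\oplus K_3^c$, with the arrows starting at $1$ acting as the projections. Then $\operatorname{End}X=k$, and $\beta=\underline{\dim}X=(x,y,z)$ satisfies $q(\beta)=1$. So $X$ is exceptional.

For $1\le\lambda\le b$, put
$$t=\frac{\lambda z-y}{a\lambda+c},\qquad\theta^\lambda=(t,\;z-at,\;-y-ct).$$
Up to a positive scalar, $\theta^\lambda$ is the only form in $\beta^\perp$ with $\theta_2>0$ and $\theta_3=-\lambda\theta_2$. A submodule of $X$ with dimension vector $u$ has $u_1\le au_2+cu_3$. Since $K$ is stable for $(z,-y)$, we get
$$\theta^\lambda(u)=t(u_1-au_2-cu_3)+(zu_2-yu_3)\le0,$$
with equality only for $0$ and $X$. So $X$ is $\theta^\lambda$-stable.

*No $\theta^\lambda$ lies in a cone of $\Sigma(\Delta)$.* We have $\theta^\lambda=\langle\alpha,-\rangle$ with $\alpha=(t,z,y')$. Moreover $\frac1{a+c}\le t\le z-\frac yb$, so $t+t^{-1}<z$. Hence
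$$q(\alpha)=t^2+1-t(az+cy')\le t\,(t+t^{-1}-z)<0 .$$
Suppose that $\theta^\lambda$ is in the relative interior of the cone of $(M,P)$. If the projective at $i$ were a summand of $P$, then $M$ would vanish at $i$ and $\alpha_i$ would be negative. So $P=0$, and $\alpha$ is a positive combination of the dimension vectors of the summands of the rigid module $M$. This gives $q(\alpha)>0$, a contradiction.

*The signs.* At a form $\theta$, the signs of the three mutations are those of
$$\theta_2,\qquad\theta_3'=\theta_3+b\max(\theta_2,0),\qquad-\theta_2+b\max(\theta_3',0).$$
Exactly five sign sequences occur on open sets. For each, let $L$ be the composite of the maps $L^\pm$ of 2.3. Substitution gives the following table.

| signs | $L^{-1}v$ | $q(L^{-1}v)$ |
|---|---|---|
| $(+,+,-)$ | $\beta$ | $1$ |
| $(+,+,+)$ | $\beta+m'(0,b^2-1,b)$ | $1-2m'y''$ |
| $(+,-,-)$ or $(-,-,+)$ | $\beta+m(0,b,1)$ | $1-2mz'$ |
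| $(-,+,+)$ | $(x,\ y+bm,\ z+bm')$ | not needed |

The signs $(+,+,-)$ occur exactly when $\theta_2>0$ and $b-\frac1b<-\theta_3/\theta_2<b$. Take $\lambda$ in this interval. By Lemma 6(c), $X$ becomes a rigid $\varphi_3(\theta^\lambda)$-stable $J(Q)$-module with dimension vector $v$.

*The vector $v$ is not a **c**-vector.* Otherwise there is a two-dimensional cone $\sigma\in\Sigma(\Delta)$ with $\varphi_3(\sigma)\subset v^\perp$. Take the signs of a maximal cone containing $\sigma$. The vector $L^{-1}v$ is primitive, is normal to $\sigma$, and has first coordinate $x>0$. So it is the dimension vector of an exceptional module $Y$ which is stable on the relative interior of $\sigma$. We exclude each row of the table.

- In the first row, $\sigma$ would contain some $\theta^\lambda$, which we have ruled out.
- In the second and third rows, $q(L^{-1}v)\neq1$.
- In the last row, $\theta_3\ge0$ on $\sigma$. But $3$ is a sink and $z+bm'\neq0$, so $S_3$ is a proper submodule of $Y$. This contradicts stability.

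This proves the claim.

**Example 13.** Take $(a,b,c)=(1,2,0)$ and $(y,z)=(3,4)$. Then $Q$ has three arrows $2\to1$, four arrows $1\to3$ and two arrows $3\to2$. It is mutation equivalent to $1\to2\rightrightarrows3$. Here $m=-4$ and $m'=3$, and the conditions of Example 12 hold. So $(3,4,6)$ is the dimension vector of a rigid stable $J(Q)$-module and is not a **c**-vector.

*Proof of (b)⇒(c) in Theorem 5.* Suppose that (c) fails. Then the mutation class of $\Delta$ is infinite [BR], so one of its members has at least three parallel arrows. Choose a connected full subquiver on three vertices containing them. By 2.2, mutations at these three vertices make it acyclic. The result is not of type $A_3$ or $\widetilde A_2$, since those classes contain no triple arrow, so it has a multiple arrow. Mutations at its sinks and sources bring it to the form of Example 12. Therefore some quiver $\widehat Q$ in the class of $\Delta$ contains a quiver $Q$ of Example 12 as a full subquiver.

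The category $\operatorname{mod}J(Q)$ is a Serre subcategory of $\operatorname{mod}J(\widehat Q)$. So $v$, extended by zeros, is the dimension vector of a rigid stable $J(\widehat Q)$-module.

Suppose that $v$ is a **c**-vector of $\widehat Q$, normal to a codimension one face $\sigma$ of a maximal cone $\widehat\sigma$. Let $\pi$ denote restriction of linear forms to the three vertices. The image under $\pi$ of the interior of $\widehat\sigma$ is open and convex, and it carries no nonzero semistable $J(Q)$-module. By Theorem 1(b), $\pi(\widehat\sigma)$ lies in a maximal cone of $\Sigma(Q)$. The simple object of $\mathcal W(\sigma)$ is a $J(Q)$-module which is semistable on $\pi(\sigma)$, so $\pi(\sigma)$ lies in the boundary of that cone. Since $\pi(\sigma)$ spans the plane $v^\perp$, the vector $v$ is a **c**-vector of $Q$. This contradicts Example 12, so (b) fails. ∎
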